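\documentclass[11pt,a4paper]{article}
\usepackage[width=15cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\i}{\mathrm{i}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\div}{\operatorname{div}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\sloppy

\title{Convergence and Divergence of the Fourier Modal Method for Diffraction Gratings}
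\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Fourier modal method with Li's factorization rules is the standard solver for diffraction gratings, but its convergence has remained unproved for Maxwell's equations and for metals. We show that the method is exactly a strongly singular volume integral equation in which the high Fourier orders of the Green's operator are replaced by a projection. We deduce convergence for all biperiodic gratings made of bounded measurable, anisotropic dielectrics and absorbing metals, whenever the scattering problem has a unique solution. For staircase gratings in TM polarization we prove rates that explain the superiority of the inverse rule. For lossless metals we determine exactly where the method converges in measure with respect to the permittivity. We also show that it diverges for a residual set of negative permittivities at which the scattering problem is well-posed, and we give a remedy.
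\end{abstract}

\section{Introduction}

This paper is about computing the diffraction of a time-harmonic plane wave by a grating, that is, by a layer of material that is periodic in $x_1$ and $x_2$ and bounded in $x_3$. The fields solve Maxwell's equations
\begin{equation}\label{eq:maxwell}
 \curl E=\i kH,\qquad \curl H=-\i k\,\eps E,\qquad k>0 .
\end{equation}
The relative permittivity $\eps$ may be discontinuous and matrix-valued, and in metals its real part is negative.

The Fourier modal method, also called rigorous coupled-wave analysis~\cite{MG81}, retains the Fourier orders up to $N$ in the periodic variables and solves the resulting ordinary differential equations in $x_3$ exactly. Its performance depends on how the product $\eps E$ is truncated. The obvious choice, Laurent's rule, works badly for metals in transverse magnetic (TM) polarization~\cite{LH93}. A much better choice, the inverse rule, was found in~\cite{LM96,GG96}. Li explained it by theorems on products of Fourier series~\cite{Li96} and extended it to biperiodic and anisotropic gratings~\cite{Li97,Li03}. Those theorems concern given functions. They do not show that the solutions of the truncated systems converge.

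Our starting point is the volume integral approach that Lechleiter and Nguyen~\cite{LN13} developed for anisotropic and negative gratings, with a view to numerical methods. We show that each of the above rules amounts to keeping the exact permittivity in the volume integral equation and modifying the Green's operator in the discarded orders. The modification preserves an inequality of G\r{a}rding type. This yields convergence for the full Maxwell system, without any regularity of $\eps$, for dielectrics and absorbing metals (Theorem~\ref{th:main}). For staircase gratings in TM polarization, the error in the scattering matrix under Li's rule is $O(N^{-2\sigma})$ for every $\sigma$ below the corner exponent $\tau$. Where $\tau>1/2$, this beats Laurent's rule, whose error is in general of order $1/N$ and no better (Theorem~\ref{th:rates}).

Lossless metals behave differently. For any shape, the mean square error over a set of negative permittivities tends to the energy that is still absorbed in the limit of vanishing loss (Theorem~\ref{th:mean}). For staircase gratings the method therefore converges in measure outside the interval $[-3,-1/3]$, and on no subset of positive measure of this interval. It even converges for almost every permittivity below $-3-2\sqrt2$ (Theorems~\ref{th:noncritical} and~\ref{th:critical}). Nevertheless, for typical lamellar gratings it diverges on a dense $G_\delta$ set of negative permittivities. If only one order propagates, every number in $[0,1]$ is then a limit point of the computed reflectances (Theorem~\ref{th:divergence}). Well-posedness for negative materials, as studied in~\cite{LN13}, thus does not imply convergence.

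In optics, erratic results for nearly lossless metals have been traced to ill-conditioned Toeplitz matrices and spurious modes~\cite{PCNB04,LPT07}. Li and Granet~\cite{LG11} connected the observed convergence with the corner singularity, and found numerically that convergence fails in $[-3,-1/3]$. The difficulty of proving convergence is noted again in the recent paper~\cite{Bi25}.

The closest mathematical results concern scalar two-dimensional problems. Civiletti, Lakhtakia and Monk~\cite{CLM20,CLM21} treat the method as a Galerkin scheme. In TM polarization they require a piecewise $C^2$ permittivity with positive real part that is either non-trapping or absorbing, which excludes metals. Rathsfeld~\cite{Ra23} analyzes the scattering matrix algorithm that couples the layers. A related trigonometric Galerkin method is shown to converge in~\cite{LN14}, for positive contrasts and smooth interfaces. To our knowledge, there is no earlier convergence proof for Li's rules for Maxwell's equations or for metals in TM polarization, and no proof of divergence.

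Several of our tools are borrowed. Positivity and spectral properties of strongly singular volume operators are studied in~\cite{KL09,CDS12,LN13}. Effective operators for a splitting into three subspaces, and the spectral parameter of Section~\ref{se:lossless}, come from the theory of composites~\cite{Mi02}. Recovering the normal electric field from the displacement is an idea of~\cite{LJ98}. The corner exponents are classical, see~\cite{ES98}, and the loss of energy at critical corners is analyzed in~\cite{BCC13}. We do not treat factorizations along curved normal fields~\cite{PN01}.

Section~\ref{se:setting} describes the method and Section~\ref{se:integral} turns it into an integral equation. Sections~\ref{se:convergence} and~\ref{se:rates} establish convergence and rates. Sections~\ref{se:lossless} and~\ref{se:divergence} deal with lossless metals. The appendices supply the facts on corners and on Toeplitz matrices that we need.

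\emph{Notation:} We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for $L^2$ inner products and norms, and $|\cdot|$ for the Euclidean and the spectral norm. The Frobenius norm is $|\cdot|_F$. For an operator $A$ we set $\Re A=(A+A^*)/2$ and $\Im A=(A-A^*)/(2\i)$. Constants $C$ never depend on $N$.

\section{Problem Setting}\label{se:setting}

Let $\Omega=(-\pi,\pi)^2\times(0,h)$ and $X=L^2(\Omega,\C^3)$. The permittivity is $2\pi$-periodic in $x'=(x_1,x_2)$. It equals $1$ for $x_3>h$, and a constant $\eps_-$ with $\Im\eps_-\ge0$ for $x_3<0$. In $\Omega$ it is a measurable function with values in $\C^{3\times3}$. Up to Section~\ref{se:rates} we assume that there are $\omega\in\C$ with $|\omega|=1$ and constants $0<c_0\le1\le c_1$ such that
\begin{equation}\label{eq:sector}
 \Re\omega\ge c_0,\quad \Re(\omega\eps_-)\ge c_0,\quad
 \Re\big(\omega\,\xi^*\eps(x)\xi\big)\ge c_0|\xi|^2,\quad |\eps(x)|\le c_1
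\end{equation}
for all $\xi\in\C^3$ and almost every $x\in\Omega$. This holds if $\eps$ is bounded, $\Im\eps\ge0$, and at every point at least one of $\Re\eps$ and $\Im\eps$ exceeds a fixed positive constant: take $\omega=t-\i\sqrt{1-t^2}$ with small $t>0$. So any arrangement of dielectrics and absorbing metals is allowed.

Fix $\alpha\in\R^2$ with $|\alpha|<k$. All fields are $\alpha$-quasi-periodic, that is, they are sums of \emph{orders} $f_j(x_3)e^{\i\alpha_j\cdot x'}$ with $\alpha_j=\alpha+j$ and $j\in\Z^2$. We take
\[
 \beta_j=(k^2-|\alpha_j|^2)^{1/2},\qquad \beta_j^-=(k^2\eps_--|\alpha_j|^2)^{1/2}
\]
in the closed first quadrant and assume that none of these numbers vanishes. A field is \emph{radiating} if $f_j$ is a constant vector times $e^{\i\beta_jx_3}$ for $x_3>h$, and a constant vector times $e^{-\i\beta_j^-x_3}$ for $x_3<0$. These vectors are its Rayleigh coefficients. Let $\eps_b=1$ for $x_3>0$ and $\eps_b=\eps_-$ for $x_3<0$. The incident field $E^i$ solves~\eqref{eq:maxwell} for the permittivity $\eps_b$ and has finitely many orders. The scattering problem is to find a locally square integrable solution of~\eqref{eq:maxwell} such that $E-E^i$ is radiating.

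Let $P_N^{(\nu)}$ be the orthogonal projection onto the orders with $|j_\nu|\le N$, and let $P_N=P_N^{(1)}P_N^{(2)}$. We always take $N$ so large that $P_NE^i=E^i$. The Fourier modal method seeks a field $e_N=P_Ne_N$ that solves the scattering problem with $\eps e_N$ replaced in $\Omega$ by $\EE_Ne_N$. The operator $\EE_N$ on $P_NX$ is given by one of the following rules, in which inverses are taken on the ranges of the projections.
\begin{enumerate}
\item[(i)] Laurent's rule: $\EE_N=P_N\eps P_N$.
\item[(ii)] The Galerkin method for the magnetic field: $\EE_N=(P_N\eps^{-1}P_N)^{-1}$.
\item[(iii)] Li's rule for scalar $\eps$~\cite{Li97}: $\EE_N$ acts on the components $\nu=1,2$ as $P_N\big(P_N^{(\nu)}\eps^{-1}P_N^{(\nu)}\big)^{-1}P_N$, and on the third component as $P_N\eps P_N$.
\item[(iv)] Li's rule for matrix-valued $\eps$~\cite{Li03}: solve $F=\eps E$ for $(E_1,F_2,F_3)$ in terms of $(F_1,E_2,E_3)$, compress the resulting matrix to the range of $P_N^{(1)}$, and solve back for $F$ in terms of $E$. Then repeat this step with the indices $1$ and $2$ exchanged.
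\end{enumerate}
In practice, $\eps$ is first replaced by an approximation $\eps_N$ that is piecewise constant in $x_3$. The differential equations can then be solved by linear algebra.

\section{Integral Equation Formulation}\label{se:integral}

For $f\in X$, extended by zero in $x_3$, let $\G f$ be the restriction to $\Omega$ of the radiating solution $E$ of
\begin{equation}\label{eq:background}
 \curl E=\i kH,\qquad\curl H=-\i k(\eps_bE+f).
\end{equation}
We denote by $J_\nu$ the projection in $X$ onto the $\nu$th Cartesian component.

\begin{lemma}\label{le:green}
The operator $\G$ is well-defined and bounded on $X$, and it commutes with $P_N$. For every $N$, the operator $(\G+J_3)P_N$ is compact. For every $\delta>0$ there is a splitting $\G=\Gamma+K$ such that $K$ is compact, $\Gamma$ commutes with all $P_N$, and
\begin{equation}\label{eq:garding}
 \Re\big(\omega\langle\Gamma f+f,\Gamma f\rangle\big)\le\delta\|f\|^2,\qquad f\in X.
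\end{equation}
\end{lemma}

\begin{proof}
The orders decouple in~\eqref{eq:background}, so let $f$ consist of the order $j$. If $\eps_-=1$, the solution is
\begin{equation}\label{eq:potential}
 E=(k^2+\nabla\div)Vf,\qquad (Vf)_j(x_3)=\frac{\i}{2\beta_j}\int_0^he^{\i\beta_j|x_3-y|}f_j(y)\dd y .
\end{equation}
In general, the downward wave of this field is reflected and transmitted at $x_3=0$. This gives a unique solution provided that the Fresnel denominators $\beta_j+\beta_j^-$ and $\eps_-\beta_j+\beta_j^-$ are nonzero. The first is a sum of nonzero numbers in the first quadrant, and so is the second if $\eps_->0$. Otherwise $\eps_-$ is not real, while $\eps_-\beta_j+\beta_j^-=0$ would imply $(\eps_-+1)\beta_j^2=k^2$, which is impossible.

The reflected part has finite rank. The terms in~\eqref{eq:potential} with at most one derivative in $x_3$ have bounded kernels, and $\partial_3^2Vf=-f-\beta_j^2Vf$. Hence $\G+J_3$ is compact in each order.

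For large $|j|$ the fields decay exponentially, and we can integrate over $(-\pi,\pi)^2\times\R$. Integration by parts and $\div H=0$ give
\[
 \langle\eps_bE+f,E\rangle=\|H\|^2,\qquad |\alpha_j|\,\|H\|\le\|\curl H\|=k\|\eps_bE+f\| .
\]
Since $\Re(\omega\eps_b)\ge c_0$, we get $c_0\|E\|^2\le\|f\|\|E\|+C|\alpha_j|^{-2}(\|E\|+\|f\|)^2$. So $\|E\|\le C\|f\|$ uniformly for large $|j|$, and $\G$ is bounded. Dropping the integrals outside $\Omega$, we also get $\Re(\omega\langle\G f+f,\G f\rangle)\le C|\alpha_j|^{-2}\|f\|^2$. As $\langle f-J_3f,J_3f\rangle=0$, we can take $\Gamma=-J_3P_L+\G(I-P_L)$ with $L$ large.
\end{proof}

The scattering problem is thus equivalent to the volume integral equation
\begin{equation}\label{eq:vie}
 E-\G(\eps-1)E=E^i\quad\text{in }X,
\end{equation}
and the Fourier modal method is equivalent to
\begin{equation}\label{eq:fmm}
 e_N-\G(\EE_N-I)e_N=E^i\quad\text{in }P_NX .
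\end{equation}

We now put all the rules into one form. Let $Q_N$ be an orthogonal projection in $X$ with $Q_NP_N=0$, and set $Q_N'=I-P_N-Q_N$. Assume that $Q_N\eps Q_N$ is invertible on $Q_NX$, as it is under~\eqref{eq:sector}. Then every $e\in P_NX$ equals $P_NE$ for exactly one $E\in X$ with
\begin{equation}\label{eq:constraint}
 Q_N'E=0,\qquad Q_N\eps E=0 .
\end{equation}
We call the map $e\mapsto P_N\eps E$ the \emph{rule generated by $Q_N$}. It is a Schur complement of $\eps$.

\begin{lemma}\label{le:rules}
The rules (i)--(iv) are generated, in this order, by the projections
\[
 0,\qquad I-P_N,\qquad J_1(I-P_N^{(1)})+J_2(I-P_N^{(2)}),\qquad J_1(I-P_N^{(1)})+J_2P_N^{(1)}(I-P_N^{(2)}).
\]
\end{lemma}

\begin{proof}
Let $E$ satisfy~\eqref{eq:constraint} and put $F=\eps E$. We have to show that $\EE_NP_NE=P_NF$. In case (i) this follows from $E=P_NE$, and in case (ii) from $F=P_NF$.

In case (iii), the constraints say that $E_3=P_NE_3$, and that $F_\nu=P_N^{(\nu)}F_\nu$ and $P_N^{(\nu)}E_\nu=P_NE_\nu$ for $\nu=1,2$. Thus $P_NE_\nu=P_N^{(\nu)}\eps^{-1}P_N^{(\nu)}F_\nu$, as required.

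In case (iv), the functions $F_1,E_2,E_3$ lie in the range of $P_N^{(1)}$. So the operator produced by the first step maps $P_N^{(1)}E$ to $P_N^{(1)}F$. Moreover, $P_N^{(1)}(E_1,F_2,E_3)$ lies in the range of $P_N^{(2)}$. So the operator produced by the second step maps $P_NE$ to $P_NF$.

This argument applies whenever the inverses in the rules exist. They do exist under~\eqref{eq:sector}, because compressions and inverses of coercive operators are coercive. For the second step of (iv), note that the first step produces a Schur complement. This is again coercive, since constraints of the form~\eqref{eq:constraint} imply $\langle P_N\eps E,P_NE\rangle=\langle\eps E,E\rangle$.
\end{proof}

\begin{proposition}\label{pr:equivalence}
Let $\EE_N$ be generated by $Q_N$, and set
\[
 \G_N:=\G P_N-Q_N .
\]
Then $E_N\mapsto P_NE_N$ is a bijection from the solutions of
\begin{equation}\label{eq:vieN}
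 E_N-\G_N(\eps-1)E_N=E^i\quad\text{in }X
\end{equation}
onto the solutions of~\eqref{eq:fmm}.
\end{proposition}

\begin{proof}
Applying $Q_N'$ and $Q_N$ to~\eqref{eq:vieN} gives the two constraints~\eqref{eq:constraint}. Given these, applying $P_N$ yields~\eqref{eq:fmm}.
\end{proof}

We regard $E_N$ as the output of the method. Put $R_N=\G-\G_N=\G(I-P_N)+Q_N$. If $E$ solves~\eqref{eq:vie} and $p=(\eps-1)E$, then $(I-P_N)\G p=(I-P_N)E$, and therefore
\begin{equation}\label{eq:residual}
 R_Np=Q_N\eps E+Q_N'E .
\end{equation}

\section{Convergence for Dielectrics and Absorbing Metals}\label{se:convergence}

From now on we fix $\delta=c_0/(2(c_1+1)^2)$ in Lemma~\ref{le:green}.

\begin{lemma}\label{le:stable}
If $\eps$ satisfies~\eqref{eq:sector} and a bounded operator $\Gamma$ satisfies~\eqref{eq:garding}, then $I-\Gamma(\eps-1)$ has an inverse of norm at most $2(c_1+1)/c_0$.
\end{lemma}

\begin{proof}
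Let $f\in X$, $p=(\eps-1)f$ and $g=f-\Gamma p$. Then $\Gamma p=f-g$ and $\Gamma p+p=\eps f-g$. By~\eqref{eq:sector} and~\eqref{eq:garding},
\[
 c_0\|f\|^2-(c_1+1)\|f\|\|g\|\le\Re\big(\omega\langle\eps f-g,f-g\rangle\big)\le\delta\|p\|^2\le\frac{c_0}2\|f\|^2 .
\]
Hence $\|f\|\le2(c_1+1)\|g\|/c_0$. The same bound holds for the permittivities $1+t(\eps-1)$ with $0\le t\le1$. The method of continuity now gives invertibility.
\end{proof}

\begin{theorem}\label{th:main}
Let $\eps$ and $\eps_N$ satisfy~\eqref{eq:sector} with the same constants, and let $\eps_N\to\eps$ in measure. Assume that the homogeneous scattering problem for $\eps$ has only the trivial solution. Apply the Fourier modal method to $\eps_N$, with any of the rules (i)--(iv) or with any other rule generated by projections $Q_N$.

Then the scattering problem has a unique solution $E$, and the method has a unique solution $E_N$ for all large $N$. Moreover,
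\begin{equation}\label{eq:error}
 \|E-E_N\|\le C\big(\|Q_N\eps E\|+\|Q_N'E\|+\|(\eps-\eps_N)E\|\big)\longrightarrow0 ,
\end{equation}
and all Rayleigh coefficients converge. If $\eps_N=\eps$, then the reverse inequality holds as well, with another constant.
\end{theorem}

\begin{proof}
Write $B=\eps-1$, $B_N=\eps_N-1$, $A=I-\G B$ and $A_N=I-\G_NB_N$. The operator $\Gamma_N=\Gamma P_N-Q_N$ satisfies~\eqref{eq:garding}, because
\[
 \langle\Gamma_Nf+f,\Gamma_Nf\rangle=\langle\Gamma P_Nf+P_Nf,\Gamma P_Nf\rangle-\langle Q_N'f,Q_Nf\rangle
\]
and the last term vanishes. By Lemma~\ref{le:stable}, the operators $A^0=I-\Gamma B$ and $A_N^0=I-\Gamma_NB_N$ have uniformly bounded inverses.

We have $P_N\to I$, $Q_N\to0$, $B_N\to B$ and $B_N^*\to B^*$ strongly. Hence $(A^0_N)^{-1}\to(A^0)^{-1}$ strongly. Since $K$ is compact, $B_N^*P_NK^*\to B^*K^*$ in norm, and so
\[
 (A_N^0)^{-1}A_N=I-(A_N^0)^{-1}KP_NB_N\longrightarrow I-(A^0)^{-1}KB=(A^0)^{-1}A
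\]
in norm. The limit is injective and a compact perturbation of the identity, hence invertible. Therefore $A_N^{-1}$ exists and is uniformly bounded for large $N$. Finally,
\begin{equation}\label{eq:erroreq}
 A_N(E-E_N)=R_NBE+\G_N(\eps-\eps_N)E .
\end{equation}
Together with~\eqref{eq:residual} and the uniform boundedness of $A_N$, this gives both inequalities. For large $N$, a given Rayleigh coefficient is the value of a fixed bounded functional at $B_NE_N$, and $B_NE_N\to BE$.
\end{proof}

\begin{remark}
No relation between $N$ and the number of layers of $\eps_N$ is needed. Estimate~\eqref{eq:error} also shows what a good rule does. If nothing depends on $x_2$, the error under Li's rule is equivalent to the Fourier tail of $((\eps E)_1,E_2,E_3)$. These are the components that are continuous across vertical walls.
\end{remark}

\section{Convergence Rates for Staircase Gratings}\label{se:rates}

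In the rest of the paper $\eps_-=1$, and the grating consists of one isotropic material:
\[
 \eps=1+(z-1)\chi,\qquad\text{where $\chi$ is the indicator function of a set $D\subset\Omega$.}
\]
An order $j$ is \emph{propagating} if $\beta_j>0$. For each such $j$, each wave vector $\xi=(\alpha_j,\pm\beta_j)$ and each of two real orthonormal vectors $v\perp\xi$, consider the plane wave $k(4\pi)^{-1}\beta_j^{-1/2}ve^{\i\xi\cdot x}$. Let $\Phi:\C^n\to X$ be the injective map that has these waves as columns. We take $N$ so large that $P_N\Phi=\Phi$.

By~\eqref{eq:potential}, $\Im V$ has the kernel $\cos(\beta_j(x_3-y))/(2\beta_j)$ in the propagating orders and vanishes in all others. It follows that
\begin{equation}\label{eq:imG}
 \Im\G=\Im\G_N=\Phi\Phi^*,\qquad R_N^*=R_N .
\end{equation}
Let $E$ solve~\eqref{eq:vie} with $E^i=\Phi a$, and put $p=(\eps-1)E$. Again by~\eqref{eq:potential}, the outgoing plane waves have the amplitudes
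\[
 S(z)a=a+2\i\,\Phi^*p .
\]
This defines the \emph{scattering matrix} $S(z)$. The computed matrix $S_N(z)$ is defined in the same way from $p_N=(\eps-1)E_N$. From $\Phi a=E-\G p$ and~\eqref{eq:imG} we obtain the energy balance
\begin{equation}\label{eq:energy}
 |a|^2-|S(z)a|^2=4\,\Im z\,\|\chi E\|^2 .
\end{equation}

We call $D$ a \emph{staircase grating} if it is invariant in $x_2$ and its cross-section is a finite union of axis-parallel rectangles. We require that the periodically extended cross-section has at least one vertex, and that it fills one or three quadrants near each vertex. For such gratings we always consider TM polarization. This means that $\alpha$ is parallel to the $x_1$-axis, and that $X$ and $\Phi$ are restricted to fields $(E_1,0,E_3)$ independent of $x_2$. All our operators and their adjoints preserve this subspace, so the previous results hold in it. We then regard $\alpha$ and $j$ as scalars. Both of Li's rules reduce to $Q_N=J_1(I-P_N)$. The magnetic field is $(0,u,0)$, where
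\begin{equation}\label{eq:TM}
 \div(\eps^{-1}\nabla u)+k^2u=0,\qquad \i k\,\eps E_1=\partial_3u,\qquad \i k\,\eps E_3=-\partial_1u .
\end{equation}

We call $z\in\C$ \emph{noncritical} if $z\ne0$ and $z\notin[-3,-1/3]$. For such $z$ there is a unique $\lambda=\lambda(z)$, analytic in $z$, with
\begin{equation}\label{eq:lambda}
 2\cos\frac{\pi\lambda}2=\frac{1-z}{1+z},\qquad0<\Re\lambda<2 .
\end{equation}
The \emph{corner exponent} is $\tau(z)=\min\{\Re\lambda,2-\Re\lambda\}\in(0,1]$. Since $|\cos w|\ge|\cos\Re w|$, we have $\tau>2/3$ for $z>0$, and $\tau>1/2$ for $|z|>3+2\sqrt2$.

A \emph{$z$-field} is a solution $E$ of~\eqref{eq:vie} with $E^i=\Phi a$ for some $a$. The potential $V$ maps $L^2$ into $H^2_{\rm loc}$, see~\cite{LN13}, and the scattered magnetic field is $-\i k\curl Vp$. Hence, on bounded subsets of the plane,
\begin{equation}\label{eq:H1}
 \|u\|_{H^1}\le C(|a|+\|p\|)\le C\|E\| .
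\end{equation}

\begin{lemma}\label{le:tails}
Let $D$ be a staircase grating, let $z$ and $z'$ be noncritical, and let $0<\sigma<\min\{\tau(z),\tau(z')\}$. Let $E$ be a $z$-field and $F$ a $z'$-field. Let $f$ be $\eps E_1$ or $E_3$, and let $g$ be a component of $F$ or of $\chi F$. Then
\[
 |\langle(I-P_N)f,g\rangle|\le CN^{-2\sigma}\|E\|\|F\| .
\]
If $\sigma>1/2$, then also $\|(I-P_N)g\|\le CN^{-1/2}\|F\|$. The constants are locally uniform in $z$ and $z'$.
\end{lemma}

\begin{proof}
Let $\|E\|=\|F\|=1$. Let $t$ be the distance from $x_1$ to the abscissae of the vertices, and let $y$ be the distance from $x_3$ to their heights. By~\eqref{eq:TM}, \eqref{eq:H1} and Lemma~\ref{le:pointwise}, we have off $\partial D$
\[
 |\partial_1^mf|+|\partial_1^mg|\le C(t+y)^{\sigma-1-m},\qquad m=0,1,2 .
\]
Fix $x_3$ and consider the Fourier coefficients $f_j$ and $g_j$ for large $|j|$. If we estimate the integral over $\{t<1/|j|\}$ directly and integrate by parts on the rest, we get $|f_j|+|g_j|\le C|j|^{-\sigma}$. One integration by parts over the whole period gives $|g_j|\le C|j|^{-1}y^{\sigma-1}$. Since $f$ has no jumps in $x_1$, two integrations by parts give $|f_j|\le C|j|^{-2}y^{\sigma-2}$. Altogether,
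\[
 |f_j|\le C|j|^{-\sigma}(1+|j|y)^{\sigma-2},\qquad |g_j|\le C|j|^{-\sigma}(1+|j|y)^{\sigma-1}.
\]
As $\sigma<1$, this implies $\int_0^h|f_jg_j|\dd x_3\le C|j|^{-2\sigma-1}$. If $\sigma>1/2$, it also implies $\int_0^h|g_j|^2\dd x_3\le C|j|^{-2}$. We now sum over $|j|>N$.
\end{proof}

Put $p=(z-1)\chi E$ and $q=(z'-1)\chi F$. For Li's rule,~\eqref{eq:residual} reads $R_Np=(I-P_N)(\eps E_1,0,E_3)$. The lemma, applied also with $F=E$, then gives
\begin{equation}\label{eq:tails}
 \|R_Np\|\le CN^{-\sigma}\|E\|,\qquad|\langle R_Np,q\rangle|\le CN^{-2\sigma}\|E\|\|F\| .
\end{equation}

\begin{theorem}\label{th:rates}
Let $D$ be a staircase grating, and let $\mathcal Z$ be the set of $z\in\C\setminus(-\infty,0]$ for which the scattering problem is uniquely solvable.

(a) For Li's rule, $z\in\mathcal Z$ and $0<\sigma<\tau(z)$, we have
\[
 \|E-E_N\|=O(N^{-\sigma}),\qquad|S(z)-S_N(z)|=O(N^{-2\sigma}).
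\]

(b) For Laurent's rule, $|S(z)-S_N(z)|=O(1/N)$ on $\mathcal Z'=\{z\in\mathcal Z:\tau(z)>1/2\}$. Outside a discrete subset of $\mathcal Z'$, this error is not $o(1/N)$.
\end{theorem}

\begin{proof}
Condition~\eqref{eq:sector} holds with $\omega=e^{-\i\arg(z)/2}$. We use the notation from the proof of Theorem~\ref{th:main}. For $a'\in\C^n$ let $F=(I-\G^*B^*)^{-1}\Phi a'$ and $q=B^*F$. By~\eqref{eq:imG}, $F$ is a $\bar z$-field. Since $A(E-E_N)=R_Np_N$ and $(BA^{-1})^*\Phi a'=q$, we have
\begin{equation}\label{eq:duality}
 \frac1{2\i}\,a'^*(S-S_N)a=\langle R_Np_N,q\rangle=\langle R_Np,q\rangle+\langle p_N-p,R_Nq\rangle .
\end{equation}
Part (a) follows from~\eqref{eq:erroreq}, \eqref{eq:tails} and~\eqref{eq:duality}.

(b) Now $R_Np=(I-P_N)E$ and $R_Nq=(I-P_N)F$. The bound $O(1/N)$ follows from~\eqref{eq:erroreq}, \eqref{eq:duality} and the second estimate of Lemma~\ref{le:tails}. It is locally uniform in $z$, because $A_N$ is Lipschitz in $z$ uniformly in $N$.

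The function $\lambda$ maps $\{z\notin(-\infty,0]:\tau(z)>1/2\}$ conformally onto the strip $1/2<\Re\lambda<3/2$ slit along $(1/2,2/3]$ and $[4/3,3/2)$. By analytic Fredholm theory, $\mathcal Z'$ differs from this domain by a discrete set, so $\mathcal Z'$ is connected. By Montel's theorem, a subsequence of $N(S-S_N)$ converges to an analytic function on $\mathcal Z'$. It therefore suffices to find one $z\in\mathcal Z'$ with $\liminf N|S-S_N|>0$.

Let $E^i=\Phi a$ be a single plane wave, so that $E^i_1$ vanishes nowhere. As $z\to1$ we have $E\to E^i$ in $X$. By Lemma~\ref{le:pointwise}, the convergence is uniform on either side of a vertical wall, away from its ends. We can thus fix a real $z\ne1$ close to $1$ such that $\eps E_1\ne0$ on a piece of a wall. Then $E_1$ jumps there. At a height where $E_1$ has the jumps $d_l$ at the points $x_1=t_l$, its $j$th Fourier coefficient is $(2\pi\i\alpha_j)^{-1}\sum_ld_le^{-\i\alpha_jt_l}+O(j^{-2})$. The mean square of this sum over $N<j\le2N$ tends to $\sum_l|d_l|^2$. By Fatou's lemma, $e:=(I-P_N)E$ satisfies
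\begin{equation}\label{eq:jump}
 \liminf N\|e\|^2>0 .
\end{equation}

Choose $a'=Sa$. Then $\Phi a'=E-\G^*p$ by~\eqref{eq:imG}, so that $F=E$ and $q=p$. With $g=E-E_N$, the quantity in~\eqref{eq:duality} equals
\[
 \langle p_N,e\rangle=\langle\eps E_N,e\rangle=\langle\eps E,e\rangle-\langle\eps g,e\rangle .
\]
The first term on the right is $o(1/N)$ by Lemma~\ref{le:tails}. For the second, put $w=P_NBg$. Then~\eqref{eq:erroreq} says that $g=e+\G w$, whence $\|g\|\ge\|e\|$ and $P_N\eps g=\G w+w$. By~\eqref{eq:garding} with $\omega=1$,
\[
 \Re\langle\eps g,e\rangle=\langle\eps g,g\rangle-\Re\langle\G w+w,\G w\rangle\ge\frac{c_0}2\|g\|^2-C\|Kw\|\|g\| .
\]
Here $Kw=KP_NBA_N^{-1}(I-P_N)e$. The adjoint $(I-P_N)(A_N^*)^{-1}BP_NK^*$ tends to zero in norm, because $K^*$ is compact and $(A_N^*)^{-1}$ converges strongly. Thus $\|Kw\|=o(\|e\|)$, and~\eqref{eq:jump} completes the proof.
\end{proof}

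\section{Lossless Metals}\label{se:lossless}

For $z<0$, condition~\eqref{eq:sector} fails. We first return to three dimensions and to an arbitrary measurable set $D\subset\Omega$. The method is applied, with one of the rules (i)--(iv), to finite unions $D_N$ of axis-parallel boxes whose indicator functions $\chi_N$ tend to $\chi$ in measure.

Put $s=1/(1-z)$, so that $\Im s$ and $\Im z$ have the same sign. On $L^2(D,\C^3)$ consider
\[
 T=-\chi(\Re\G)\chi,\qquad\Psi=\chi\Phi,\qquad M(s)=\Psi^*(T-s)^{-1}\Psi .
\]
The operator $T$ is self-adjoint. We define $T_N$ and $M_N$ in the same way from $\G_N$ and $\chi_N$.

\begin{lemma}\label{le:cayley}
(a) If $\Im s\ge0$ and $s\notin\spec T$, then~\eqref{eq:vie} is uniquely solvable and
\begin{equation}\label{eq:cayley}
 S(z)=2\big(I-\i M(s)\big)^{-1}-I .
\end{equation}
This matrix is a contraction, and it is unitary for real $z$. The same holds for~\eqref{eq:vieN}, $T_N$, $M_N$ and $S_N$. Where both formulas apply, $|S-S_N|\le2|M-M_N|$.

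(b) The spectrum of $T_N$ is countable. The method is well-defined and uniquely solvable for all but countably many $z<0$.
\end{lemma}

\begin{proof}
(a) Since $\chi E=-sp$, equation~\eqref{eq:vie} is equivalent to $(T-s)p=\Psi(a+\i\Psi^*p)$. This reduces to $(I-\i M)\Psi^*p=Ma$. As $\Im M\ge0$, the matrix $I-\i M$ has an inverse of norm at most one, and $S$ is the Cayley transform of $M$. All claims follow.

(b) By Lemma~\ref{le:green}, $T_N$ is a compact perturbation of $\chi_N(J_3P_N+Q_N)\chi_N$. It suffices to show that this operator has finite spectrum. Consider one Cartesian component and one layer in which $\chi_N$ does not depend on $x_3$. There the operator acts in $x'$ only. It is a linear combination of the identity, the finite rank operator $\chi_NP_N\chi_N$, and at most one of the operators $\chi_NP_N^{(\nu)}\chi_N$. The latter acts as a fixed finite rank operator in $x_\nu$ on each of finitely many strips, so its spectrum is finite. A self-adjoint perturbation of finite rank keeps the spectrum finite, because its range generates a finite-dimensional invariant subspace.

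By the same argument $\chi_NQ_N\chi_N$, and hence $Q_N\chi_NQ_N$, has finite spectrum. The matrices in the rules are rational functions of $z$. So Lemma~\ref{le:rules} and Proposition~\ref{pr:equivalence} apply for all but finitely many $z$.
\end{proof}

The function $S$ is bounded and analytic in the upper half-plane. By Fatou's theorem it has a nontangential limit $S^+(z)$ at almost every real $z$. This is the scattering matrix in the limit of vanishing loss.

\begin{theorem}\label{th:mean}
For every measurable $D$ and every bounded measurable set $\mathcal A\subset(-\infty,0)$,
\begin{equation}\label{eq:mean}
 \lim_{N\to\infty}\int_{\mathcal A}|S_N(z)-S^+(z)|_F^2\dd z=\int_{\mathcal A}\tr\big(I-S^+(z)^*S^+(z)\big)\dd z .
\end{equation}
Hence $S_N\to S^+$ locally in measure on the set where $S^+$ is unitary. This set contains almost every $z<0$ for which~\eqref{eq:vie} is a Fredholm equation. On its complement, no subsequence of $S_N$ converges pointwise on a set of positive measure.
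\end{theorem}

\begin{proof}
By Lemma~\ref{le:cayley}, each $S_N$ is analytic and bounded by one in the upper half-plane. Off a closed countable set it extends continuously to the real axis, with unitary values. Theorem~\ref{th:main} gives $S_N(z)\to S(z)$ for $\Im z>0$. Bounded analytic functions are the Poisson integrals of their boundary values, and the Poisson kernels span a dense subspace of $L^1(\R)$. Hence $S_N\to S^+$ weak-$*$ in $L^\infty(\R)$. Now~\eqref{eq:mean} follows by integrating
\[
 |S_N-S^+|_F^2=n+|S^+|_F^2-2\Re\tr\big((S^+)^*S_N\big).
\]
If a subsequence converges pointwise on a set of positive measure, its limit is unitary. By dominated convergence, this limit equals the weak limit $S^+$ almost everywhere on that set.

Finally,~\eqref{eq:vie} is Fredholm exactly when $s$ lies outside the essential spectrum of $T$. All but countably many such $s$ lie outside $\spec T$, and there $S^+=S$ is unitary.
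\end{proof}

For staircase gratings we can identify the two sets in this theorem. In the rest of this section $D_N=D$ is a staircase grating, the polarization is TM, and we use Li's rule. The next lemma transfers a known result to the integral equation.

\begin{lemma}\label{le:fredholm}
If $z<0$ is noncritical, then $s$ is not in the essential spectrum of $T$.
\end{lemma}

\begin{proof}
We use the following result from~\cite[Section~3]{BCC12}. Let $b$ take one value on a quarter or a half of a disc, and a value of the opposite sign on the rest. If the ratio of the two values is not in $[-3,-1/3]$, then $\div(b\nabla\,\cdot\,)$ is an isomorphism from $H^1_0$ onto $H^{-1}$ of the disc.

Suppose that $p_l\rightharpoonup0$ and $(T-s)p_l\to0$. Let $E_l$ and $u_l$ be the fields radiated by $p_l$. Then $u_l\rightharpoonup0$ in $H^1_{\rm loc}$ and $p_l-(\eps-1)E_l\to0$ in $L^2$. By~\eqref{eq:background} and Rellich's theorem, $\div(\eps^{-1}\nabla(\psi u_l))\to0$ in $H^{-1}$ for every smooth cut-off function $\psi$. Applying the quoted result on small discs, we get $u_l\to0$ in $H^1_{\rm loc}$. Hence $E_l\to0$ and $p_l\to0$ in $X$. Weyl's criterion gives the claim.
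\end{proof}

\begin{theorem}\label{th:noncritical}
(a) Let $\mathcal A$ be a compact interval of negative noncritical numbers that avoids the discrete set where $s\in\spec T$. Then
\[
 \int_{\mathcal A}|S_N(z)-S(z)|\dd z=O(N^{-2\sigma})\qquad\text{for }0<\sigma<\min_{\mathcal A}\tau .
\]
Consequently, $S_N(z)\to S(z)$ for almost every $z\in(-\infty,-3-2\sqrt2)\cup(-3+2\sqrt2,0)$.

(b) Let $z<0$ be any noncritical number, let $0<\sigma<\tau(z)$ and $m\ge1$, and put $\eta=N^{-2\sigma/(m+3)}$. Then $S^+(z)$ exists, and
\[
 \sum_{l=1}^m(-1)^{l-1}\binom mlS_N(z+\i l\eta)=S^+(z)+O\big(N^{-2\sigma m/(m+3)}\big).
\]
\end{theorem}

Part (b) is the remedy announced in the abstract. By combining runs of the unmodified method at slightly lossy permittivities, one attains any order below $2\tau(z)$, at every noncritical $z<0$.

\begin{proof}
Fix $a,a'\in\C^n$ and put $p(s)=(T-s)^{-1}\Psi a$ and $q(s)=(T-s)^{-1}\Psi a'$. The field $E=\Phi a+(\Re\G)p(s)$ satisfies $\chi E=-sp(s)$. So it is a $z$-field with $p(s)=(z-1)\chi E$, and~\eqref{eq:tails} applies to $p(s)$ and $q(\bar s)$. Since $T_N-T=\chi R_N\chi$, the resolvent identity gives
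\begin{equation}\label{eq:resolvent}
\begin{split}
 a'^*\big(M_N(s)-M(s)\big)a&=-\langle R_Np(s),q(\bar s)\rangle+f_N(s,s),\\
 f_N(\zeta,s)&:=\big\langle(T_N-s)^{-1}\chi R_Np(\zeta),\,\chi R_Nq(\bar\zeta)\big\rangle .
\end{split}
\end{equation}

(a) Choose $\sigma<\sigma'<\min_{\mathcal A}\tau$ and put $\theta=\sigma/\sigma'$. It suffices to work on an interval $|s-s_0|\le\rho$ such that the closed disc of radius $2\rho$ around $s_0$ avoids $\spec T$ and corresponds to noncritical $z$ with $\tau>\sigma'$. The first term in~\eqref{eq:resolvent} is then $O(N^{-2\sigma'})$.

For fixed $\zeta$ in the disc, the spectral theorem and~\eqref{eq:tails} show that $f_N(\zeta,s)=\int(t-s)^{-1}\dd\nu(t)$ for a complex measure of total variation $\|\nu\|\le CN^{-2\sigma'}$. The set of real $s$ at which such an integral exceeds $y$ in modulus has measure at most $C\|\nu\|/y$, see~\cite{Lo46}. Since $\theta<1$, it follows that
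\[
 \int_{s_0-\rho}^{s_0+\rho}|f_N(\zeta,s)|^\theta\dd s\le CN^{-2\sigma}.
\]
The function $|f_N(\cdot,s)|^\theta$ is subharmonic. Hence $|f_N(s,s)|^\theta$ is bounded by a constant times its mean over the circle $|\zeta-s_0|=2\rho$. By Fubini's theorem, $\int|M_N-M|^\theta\dd s\le CN^{-2\sigma}$. The estimate follows, because $|S_N-S|\le2\min\{1,|M_N-M|\}\le2|M_N-M|^\theta$.

On the two intervals named in (a) we have $\tau>1/2$. There $\sum_N|S_N-S|$ is locally integrable off the discrete exceptional set, and hence finite almost everywhere.

(b) By Lemma~\ref{le:fredholm}, $M$ is meromorphic near $s$. So~\eqref{eq:cayley} continues $S$ meromorphically to a neighborhood of $z$. The continuation is bounded on the real axis, hence analytic. Its $m$th difference with step $\i\eta$ is therefore $O(\eta^m)$. At the points $z+\i l\eta$, the resolvents of $T$ and $T_N$ have norm $O(1/\eta)$. By~\eqref{eq:tails} and~\eqref{eq:resolvent}, we get $|S_N-S|\le CN^{-2\sigma}\eta^{-3}=C\eta^m$ at these points.
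\end{proof}

\begin{theorem}\label{th:critical}
For every staircase grating, $S^+(z)$ fails to be unitary at almost every $z\in[-3,-1/3]$. Hence no subsequence of $S_N$ converges on a subset of this interval of positive measure.
\end{theorem}

\begin{proof}
Suppose that $S^+$ is unitary on a subset of positive measure, and let $z_0\in(-3,-1/3)\setminus\{-1\}$ be a point of density of this subset. At $z_0$, the right-hand side of~\eqref{eq:lambda} is real and of modulus greater than $2$. So one of the functions $\mu=\lambda$ and $\mu=2-\lambda$ continues analytically from the upper half-plane across $z_0$, with purely imaginary values on the real axis. On a small upper half-disc $\mathcal H$ centered at $z_0$ we thus have $0<\Re\mu\le C\,\Im z$ and $\Re\mu\le1$.

Fix a vertex $x^0$, and choose $a$ so that the incident magnetic field is $e^{\i\alpha x_1}\sin(\beta_0(x_3-x_3^0))$. In the notation of Appendix~\ref{se:corner}, let $\PP=\PP(z)$ be the spectral projection that belongs to $\mu$, and put
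\[
 G=\zeta^{1-\mu}\partial_\zeta\PP U,\qquad\gamma(z)=G(0).
\]
For $\zeta$ in the open first quadrant, $G(\zeta)$ is analytic in $z$, both in the upper half-plane and near $z=1$. By the locally uniform H\"older bound of Lemma~\ref{le:corner}, the same is true of $\gamma$.

The eigenvalues of the matrix $W$ in Appendix~\ref{se:corner} remain simple at $z_0$, so the constants in Lemma~\ref{le:corner} are uniform on $\mathcal H$. We take the $L^2$ norm of $\zeta^{\mu-1}\gamma=\partial_\zeta\PP U-\zeta^{\mu-1}(G-\gamma)$ over a quarter disc and obtain $|\gamma|^2/\Re\mu\le C\|u\|_{H^1}^2$. With~\eqref{eq:H1} and~\eqref{eq:energy}, this gives
\[
 |\gamma(z)|^2\le C\,\Im z\,\big(1+\|\chi E\|^2\big)\le C\big(\Im z+|a|^2-|S(z)a|^2\big),\qquad z\in\mathcal H .
\]
So $\gamma$ is bounded on $\mathcal H$ and has nontangential limit zero on a set of positive measure. By the boundary uniqueness theorem~\cite[Chapter~II]{Ga81}, $\gamma$ vanishes identically. In particular, $\gamma(1)=0$.

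For $z=1$, however, $\mu=1$ and $u$ is the incident field. Hence $\gamma(1)$ is a nonzero multiple of $\PP v$, where $v=(1,1,-1,-1)^\top$. In this case $W$ is a cyclic shift, and $\PP$ belongs to one of the eigenvalues $\pm\i$. The vector $v$ is real and satisfies $W^2v=-v$, so it has nonzero components in both of these eigenspaces. Thus $\gamma(1)\ne0$, a contradiction.
\end{proof}

\section{Divergence for Generic Lossless Metals}\label{se:divergence}

The exceptional null set in Theorem~\ref{th:noncritical}(a) cannot be removed. We show this for the lamellar grating $D=\{x\in\Omega:|x_1|<d\}$ with $0<d<\pi$, again in TM polarization and with Li's rule.

\begin{theorem}\label{th:divergence}
Fix $\alpha\in\R$. Choose $d\in(0,\pi)$, then $k>|\alpha|$, and then $h>0$, each outside a countable set that depends on the previous choices. Then there is a dense $G_\delta$ set of $z\in(-\infty,0)$ with the following properties.

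The method is uniquely solvable for all large $N$, and every point of the unit circle is a limit point of $\det S_N(z)$. If only the order $j=0$ propagates, then every number in $[0,1]$ is a limit point of the computed reflectances.
\end{theorem}

By Lemmas~\ref{le:cayley} and~\ref{le:fredholm}, the scattering problem itself is uniquely solvable for all but countably many of the noncritical numbers in this set.

\begin{proof}
\emph{Step 1: The modal equations.} Let $\mathsf C$ be the Toeplitz matrix of $\chi$ with indices $|j|\le N$, see Appendix~\ref{se:toeplitz}. The Toeplitz matrices of $\eps$ and $1/\eps$ are $[\eps]=I+(z-1)\mathsf C$ and $[1/\eps]=I+(1/z-1)\mathsf C$. Put $\mathsf A=\diag(\alpha_j)$ and $\mathsf B=\diag(\beta_j)$. Under Li's rule, the vector $\mathbf u(x_3)$ of Fourier coefficients of the magnetic field solves
\[
 [1/\eps]\,\mathbf u''+L\mathbf u=0\quad\text{in }(0,h),\qquad L=k^2I-\mathsf A[\eps]^{-1}\mathsf A .
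\]
At the two faces, $\mathbf u$ and $[1/\eps]\mathbf u'$ match the exterior Cauchy data.

Let $Y=[1/\eps]^{-1}L$, and let $\varphi(\xi)=\tan(h\sqrt\xi/2)/\sqrt\xi$, which is meromorphic in $\xi$. Solutions that are even or odd about $x_3=h/2$ satisfy $[1/\eps]\mathbf u'(h)=\Lambda\mathbf u(h)$, where $\Lambda$ is the real matrix
\[
 \Lambda_e=-L\,\varphi(Y)\qquad\text{or}\qquad\Lambda_o=[1/\eps]\,(1/\varphi)(Y),
\]
respectively. Let $\Theta$ be the matrix whose columns are the coordinate vectors of the propagating orders, multiplied by $\sqrt{\beta_j}$. Matching with the exterior waves gives the even and odd scattering matrices $\rho_e$ and $\rho_o$ in the form
\begin{equation}\label{eq:rho}
 \rho=-I-2\i\,\Theta^\top(\Lambda-\i\mathsf B)^{-1}\Theta,\qquad
 \det(-\rho)=\frac{\det(\Lambda-\i\mathsf B+2\i\Theta\Theta^\top)}{\det(\Lambda-\i\mathsf B)}=\frac{\ol{\det(\Lambda-\i\mathsf B)}}{\det(\Lambda-\i\mathsf B)} .
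\end{equation}
The matrix $S_N$ equals $\diag(\rho_e,\rho_o)$ up to unitary factors that do not depend on $N$ or $z$. If only one order propagates, the reflectance is $|\rho_e+\rho_o|^2/4$.

\emph{Step 2: Choice of $d$ and $k$.} The function $d\mapsto\det(\mathsf C\otimes I+I\otimes\mathsf C-I)$ is entire and nonzero at $d=0$. We exclude its zeros for all $N$. Then no two eigenvalues of $\mathsf C$, equal or not, add up to one.

Let $t$ be an eigenvalue of $\mathsf C$ with a real unit eigenvector $v$ such that $v_0\neq0$, and put $z_*=-t/(1-t)$. By Lemma~\ref{le:prolate}, the points $z_*$ that arise for $N\ge N_1$ are dense in $(-\infty,0)$, whatever $N_1$ is. At $z_*$, the matrix $[\eps]$ is invertible and the kernel of $[1/\eps]$ is spanned by $v$. We mark values at $z_*$ by a subscript $*$, and we put $w=L_*v$ and $\ell=v^\top L_*v$. Each of $w_0$ and $\ell$ vanishes for at most one $k>0$. We exclude these $k$ for all $N$ and $t$, as well as those $k$ for which some $\beta_j$ vanishes.

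\emph{Step 3: The limit $z\to z_*$ for fixed $N$.} We use $\eta=1+(1/z-1)t$ as a coordinate near $z_*$. The matrix $\eta Y$ is analytic at $\eta=0$, with value $vw^\top$. This value has the simple eigenvalue $\ell\ne0$ and vanishes on the complementary spectral subspace. Hence
\[
 Y=\frac{\ell(\eta)}\eta\,\Pi(\eta)+Z(\eta),\qquad Z\Pi=\Pi Z=0,\qquad\ell(0)=\ell,\qquad\Pi(0)=\frac{vw^\top}\ell ,
\]
where $\ell(\eta)$, the projection $\Pi(\eta)$ and the matrix $Z(\eta)$ are real and analytic.

Let $\eta\to0$ with the sign of $\ell$, so that $\ell(\eta)/\eta\to+\infty$. For any real $y\ne0$, we have $\varphi(\ell(\eta)/\eta)=y$ along a sequence of such $\eta$. For $h$ outside a discrete set, neither $\varphi$ nor $1/\varphi$ has a pole on the spectrum of $Z(0)$. Since $[1/\eps]_*\Pi(0)=0$, we obtain along the sequence
\begin{align*}
 \Lambda_e&\to\Lambda_e^0-y\,\ell^{-1}ww^\top,&\Lambda_e^0&=-L_*\,\varphi(Z(0))(I-\Pi(0)),\\
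 \Lambda_o&\to\Lambda_o^0,&\Lambda_o^0&=[1/\eps]_*\,(1/\varphi)(Z(0))(I-\Pi(0)).
\end{align*}

\emph{Step 4: Choice of $h$.} The matrices $\Lambda_e^0$ and $\Lambda_o^0$ are meromorphic in $h$. As $h\to0$, we have $\Lambda_e^0=O(h)$ and $\Lambda_o^0=(2/h)[1/\eps]_*+O(h)$. Therefore $\det(\Lambda_e^0-\i\mathsf B)$ has a nonzero limit. So does $h^{2N}\det(\Lambda_o^0-\i\mathsf B)$, because its limit is a nonzero multiple of $v^\top\mathsf Bv$, and $\Re(v^\top\mathsf Bv)\ge\beta_0v_0^2>0$. Moreover,
\[
 g(h):=w^\top(\Lambda_e^0-\i\mathsf B)^{-1}w\quad\text{satisfies}\quad\Im g(0)=\sum_{\beta_j>0}\frac{w_j^2}{\beta_j}>0 .
\]
For real $h$, the function $\Im g$ agrees with the meromorphic function $(g(h)-\ol{g(\bar h)})/(2\i)$. So both determinants and $\Im g(h)$ are nonzero for all but countably many $h>0$. We exclude the exceptional $h$ of Steps 3 and 4 for all $N$ and $t$.

Along the sequence of Step 3, $\rho_o$ now tends to a limit that does not depend on $y$, and
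\[
 \det(\Lambda_e-\i\mathsf B)\to\det(\Lambda_e^0-\i\mathsf B)\,\big(1-y\,g(h)/\ell\big).
\]
Since $g(h)$ is not real,~\eqref{eq:rho} shows that the limit of $\det\rho_e$ covers the unit circle, except for two points, as $y$ varies. So in every neighborhood of $z_*$ the values of $\det S_N$ are dense in the unit circle. If only one order propagates, the values of the reflectance are dense in $[0,1]$.

\emph{Step 5: Baire's theorem.} Let $O_N$ be the set of $z<0$ for which $[\eps]$ and $[1/\eps]$ are invertible and $s\notin\spec T_N$. By Lemma~\ref{le:cayley}, $O_N$ is open and dense, and $S_N$ is continuous on it. The points found in Step 4 can be moved slightly into $O_N$, because the expressions~\eqref{eq:rho} are continuous at these points. Thus, for every open arc $\mathcal I$ of the unit circle and every $N_1$, the open set
\[
 \bigcup_{N\ge N_1}\{z\in O_N:\det S_N(z)\in\mathcal I\}
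\]
has all $z_*$ with $N\ge N_1$ in its closure. It is therefore dense. The same holds for the reflectance and open subintervals of $[0,1]$. We intersect these sets over all $N_1$ and over countable bases of arcs and intervals, and we intersect with all $O_N$. The result is the required dense $G_\delta$ set.
\end{proof}

\begin{remark}
We do not know whether the exponent $2\tau$ in Theorem~\ref{th:rates}(a) is optimal. Nor do we know whether convergence in measure improves to convergence almost everywhere for those noncritical $z<0$ with $\tau(z)\le1/2$.
\end{remark}

\appendix

\section{Fields Near a Right-Angled Corner}\label{se:corner}

We need the classical corner estimates for complex and negative $z$, with control of the constants, so we include a proof. Let $z$ be noncritical, and let $u\in H^1$ solve~\eqref{eq:TM} in a small disc of radius $2r_0$ around a vertex $x^0$. Put $x=\pm(x_1-x_1^0)$, $y=\pm(x_3-x_3^0)$ and $\zeta=x+\i y=re^{\i\theta}$. We choose the signs so that $\eps=z_1$ in the first quadrant and $\eps=z_2$ in the other three. Then $\kappa:=(z_2-z_1)/(z_2+z_1)=\pm(1-z)/(1+z)$. In the first quadrant, define
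\[
 U(x,y)=\big(u(x,y),\,u(-x,y),\,u(-x,-y),\,u(x,-y)\big)^\top .
\]

On $\theta=0$, the functions $U_1-U_4$ and $U_2-U_3$ have zero trace. The functions $U_1/z_1+U_4/z_2$ and $U_2+U_3$ satisfy a homogeneous Neumann condition there in the weak sense. We extend the former oddly and the latter evenly. This amounts to setting $U(r,-\theta)=RU(r,\theta)$ with the involution
\[
 RU=\big(\kappa U_1+(1-\kappa)U_4,\ U_3,\ U_2,\ (1+\kappa)U_1-\kappa U_4\big)^\top .
\]
In the same way we set $U(r,\pi-\theta)=\Sigma R\Sigma\,U(r,\theta)$, where $\Sigma$ exchanges the second and the fourth component. Repeated reflection extends $U$ to all $\theta\in\R$. The extension is a weak solution of $\Delta U=\mathcal VU$ for $0<r<2r_0$, where the matrix $\mathcal V$ is constant in each quadrant. It satisfies
\[
 U(r,\theta+\pi)=W^2U(r,\theta),\qquad W:=\Sigma R .
\]

A computation gives $\det(\nu I-W)=(\nu^2-1)(\nu^2-\kappa\nu+1)$. So $W$ has four simple eigenvalues unless $\kappa=\pm2$, and its spectral projections $\PP$ are analytic in $z$. By~\eqref{eq:lambda}, we have $W^2\PP=e^{\i\pi\mu}\PP$, where $\mu=2$ for the eigenvalues $\pm1$, and $\mu=\lambda$ and $\mu=2-\lambda$ for the other two.

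\begin{lemma}\label{le:corner}
The function $G=\zeta^{1-\mu}\partial_\zeta\PP U$ is single-valued, and $\|G\|_{L^q(|\zeta|<r_0)}\le C_q\|u\|_{H^1}$ for all $q<\infty$. If $\mu\ne2$, then $G$ is H\"older continuous in $|\zeta|<r_0$, with norm at most $C\|u\|_{H^1}$. The constants and the H\"older exponent are uniform as long as $z$, $\kappa$, $\mu$, $\PP$ and, for the second claim, $1/(2-\Re\mu)$ stay bounded.
\end{lemma}

\begin{proof}
A rotation by $\pi$ multiplies $\partial_\zeta\PP U$ by $e^{\i\pi(\mu-1)}$. Hence $G$ is an even function on the punctured disc. Its derivative $\phi=\partial_{\bar\zeta}G=\frac14\zeta^{1-\mu}\PP\mathcal VU$ is odd. By Sobolev's embedding, $U\in L^q$ for all $q<\infty$. Since $\Re\mu\le2$, it follows that $\phi\in L^q$ for all $q<2$. If $\Re\mu<2$, then $\phi\in L^q$ for some $q>2$.

The Cauchy transform $G_0$ of $\phi$ over the disc $|\zeta|<2r_0$ is therefore even and satisfies the asserted bounds. The function $\zeta(G-G_0)$ is holomorphic in the punctured disc. Its $L^2$ norm is at most $C\|u\|_{H^1}$, because $|\zeta G|\le C|\nabla U|$. So its singularity at the origin is removable, and being odd, it vanishes there. Thus $G-G_0$ is holomorphic in the whole disc, and Cauchy's estimates finish the proof.
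\end{proof}

\begin{lemma}\label{le:pointwise}
Let $D$ be a staircase grating, let $z$ be noncritical, and let $0<\sigma<\tau(z)$. Let $u$ solve~\eqref{eq:TM} in a fixed neighborhood of $[-\pi,\pi]\times[0,h]$, and let $r$ denote the distance to the set of vertices. Then
\[
 |\nabla^mu|\le Cr^{\sigma-m}\|u\|_{H^1}\quad\text{in }\Omega\setminus\partial D,\qquad m=1,2,3,
\]
with a constant that is locally uniform in $z$.
\end{lemma}

\begin{proof}
Let $\|u\|_{H^1}=1$, and consider first a neighborhood of a vertex. The symmetry $U(\bar\zeta)=RU(\zeta)$ expresses $\partial_{\bar\zeta}U$ through $\partial_\zeta U$. So Lemma~\ref{le:corner} shows that $r^{1-\tau}\nabla U\in L^q$ on each quadrant, for all $q<\infty$. In particular, $U$ is bounded. By H\"older's inequality, the mean of $|\nabla U|^2$ over a disc of radius $r/2$ centered at distance $r$ from the vertex is at most $Cr^{2\sigma-2}$. Since $\Delta U$ is bounded, the interior gradient estimate gives $|\nabla U|\le Cr^{\sigma-1}$.

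Such a disc meets at most one axis. Let $\partial_t$ and $\partial_n$ be the derivatives along and across that axis. Difference quotients show that $\partial_tU$ and $\partial_t^2U$ solve the same system as $U$. Applying the gradient estimate twice more gives $|\nabla\partial_t^lU|\le Cr^{\sigma-1-l}$ for $l=1,2$. The remaining derivatives are obtained on either side of the axis from $\partial_n^2U=\mathcal VU-\partial_t^2U$.

Away from the vertices the same argument applies at a fixed scale. A single reflection suffices there, and it is available because $z\ne-1$.
\end{proof}

\section{Toeplitz Matrices of an Interval}\label{se:toeplitz}

For $0<d<\pi$, let $\mathsf C$ be the matrix with entries $\sin(d(j-l))/(\pi(j-l))$ for $|j|,|l|\le N$, where the diagonal entries are $d/\pi$. Slepian~\cite{Sl78} proved that its eigenvalues are simple and lie in $(0,1)$. He also proved that it commutes with a symmetric tridiagonal matrix whose entry between the indices $j$ and $j+1$ is $(N+j+1)(N-j)/2$.

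\begin{lemma}\label{le:prolate}
Let $t\in[0,1]$ and $\eta>0$. For all large $N$, the matrix $\mathsf C$ has an eigenvalue within $\eta$ of $t$ whose eigenvector $v$ satisfies $v_0\ne0$.
\end{lemma}

\begin{proof}
The Toeplitz operator on $\ell^2(\N)$ with the same entries has spectrum $[0,1]$, by the theorem of Hartman and Wintner~\cite{HW54}. It therefore has a finitely supported unit vector that is an approximate eigenvector for $t$, with residual below $\eta/2$. For large $N$, we place this vector at the left end of the index range and add its mirror image. The result is an even vector $f$ with $|(\mathsf C-t)f|<\eta|f|$. Since $\mathsf C$ preserves parity, it has an even eigenvector $v$ whose eigenvalue lies within $\eta$ of $t$.

By simplicity, $v$ is also an eigenvector of the tridiagonal matrix. If $v_0=0$, the central row gives $v_1+v_{-1}=0$, so that $v_1=0$. The three-term recurrence would then force $v=0$.
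\end{proof}

\end{document}
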